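# Two-time quantum transport at arbitrary miniband width: drift, diffusion, and the fate of the phononless current

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-time Dyson equations of a nondegenerate carrier gas, with impurity and phonon scattering in the self-consistent Born approximation, are analyzed without a small parameter. For every miniband width, every time-periodic electric field, and every nonzero coupling to broadened phonons, we prove exponential relaxation to a unique periodic state. The spatial distribution becomes a drifting Gaussian with a strictly positive diffusion tensor. We then settle, within this theory, the status of the phononless current predicted for superlattices in dc and ac fields. All elastic steady states with bounded occupation are classified, and none carries a current. At every fixed miniband width, the drift velocity tends to zero with the phonon coupling, although an ac field still delocalizes the carrier. A finite current survives if the limit of narrow minibands is taken first. It has no singularities at the photon resonances.

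## I. Introduction

Nonequilibrium Green functions (GFs) are the standard tool for high-field transport in superlattices, where neither the Boltzmann equation nor a hopping picture holds throughout [1,2]. One of their two time arguments is usually eliminated by the generalized Kadanoff–Baym ansatz [3]. Kleinert [4] kept both and derived drift and diffusion from a single kinetic equation. As an application, he predicted a steady current that is driven by dc and ac fields and involves only elastic scattering. That calculation is of lowest order in the miniband width $\Delta$, and its result is singular at the photon resonances. It also inserts a thermal distribution, which is justified when thermalization is faster than tunneling.

Two questions remain. Do the two-time equations possess a drift velocity and a diffusion coefficient outside perturbation theory? And does the current persist when the phonons are actually switched off?

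To our knowledge, earlier work answers neither. Wide minibands have been treated numerically [2]. The Tien–Gordon formula [5] describes irradiated superlattices [6], but presupposes local equilibrium. The proofs of diffusion [7] and of diffusion with drift [8] for a particle coupled to quantum heat baths avoid the Born approximation. They need weak coupling, however, and in Ref. [8] the force is small and static and the limits are time averages. Diffusion in classical Markov noise is known at any coupling [9], but such noise cannot cool the carrier. Finally, a driven system without a bath is expected to heat to infinite temperature [10]. This suggests that the current dies out, but does not prove it. For commensurate fields, the elastic steady state turns out not even to be unique.

We answer both questions for arbitrary miniband width, field strength, and frequency. Section II establishes the drift-diffusion law (Result I). Section III shows that there is no phononless current (Result II) and identifies the limit in which the effect of Ref. [4] appears (Result III).

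## II. Basic approach

### A. Dyson equation

We set $\hbar$ and the lattice constant to one. The band $\varepsilon(k)=\sum_y\varepsilon_ye^{-ik\cdot y}$ is real and has finitely many hopping vectors $y$, which generate $\mathbb Z^d$. The force $F(t)=\dot A(t)$ is continuous with period $T=2\pi/\omega$ and has arbitrary mean.

The kinetic energy $h(t)=\varepsilon(k+A(t))$ has hopping amplitudes $h_y(t)=\varepsilon_ye^{-iA(t)\cdot y}$. One component of the velocity $\nabla\varepsilon(k+A(t))$ is denoted by $j(t)$, and the Brillouin-zone average by $\langle\cdot\rangle_k$.

As in the example of Ref. [4], scattering is local, with correlation function

$$C(t)=U+\gamma c(t),\qquad c(t)=\int\frac{d\nu}{2\pi}S(\nu)e^{-i\nu t}.$$

Here $U\ge0$ describes impurities and $\gamma\ge0$ is the phonon coupling. We assume that $S$ is integrable and everywhere positive, and that $c$ decays exponentially. An example is a thermal optical line of any width $w>0$,

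$$S(\nu)=\frac{e^{-(\nu-\omega_0)^2/w^2}-e^{-(\nu+\omega_0)^2/w^2}}{1-e^{-\beta\nu}}.$$

Two-time kernels are regarded as operators on $L^2(\mathbb R)$, and $(c\circ Y)(t,t')=c(t-t')Y(t,t')$. Let $u=iG^R$, with lattice components $u_x$, and let $n_x=-iG^<_{xx}$. For a carrier that starts at the origin at $t=0$, the nondegenerate Born equations read

$$(\partial_t+ih+C\circ g)\,u=1,\qquad g=u_0,\tag{1}$$

$$n_x(t,t')=u_x(t,0)\overline{u_x(t',0)}+\sum_y\big[u_{x-y}(\bar C\circ n_y)u_{x-y}^*\big](t,t').\tag{2}$$

No further approximation is made. The spectral function is $a=g+g^*$, and the spatial distribution is $P(x,t)=n_x(t,t)$.

A kernel is called periodic if $Y(t+T,t'+T)=Y(t,t')$. For periodic operators, $\operatorname{Tr}$ is the trace per unit time, that is, the period average of $Y(t,t)$. It is cyclic and defines the usual norms $\|\cdot\|_1$ and $\|\cdot\|_2$. Under the shift by $T$, $u_x$ acquires only a constant phase, which cancels in all traces below.

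Equations (1) and (2) have an exact Hilbert-space representation, known in the static case from Wegner's model and free probability [11–13]. Put $\phi_t=\sqrt U\oplus\sqrt{\gamma S/2\pi}\,e^{i\nu t}$, so that $\langle\phi_t,\phi_s\rangle=C(t-s)$. Let $\ell$ be the left creation operator on the unsymmetrized Fock space over $\ell^2(\mathbb Z^d)\otimes(\mathbb C\oplus L^2(\mathbb R))$. Define

$$V^+(t)=\sum_x|x\rangle\langle x|\otimes\ell(\delta_x\otimes\phi_t),\qquad V^-=(V^+)^*,\qquad H=h+V^++V^-.$$

Then $\|H\|\le b=\max|\varepsilon|+2\sqrt{C(0)}$. For a translation-invariant lattice operator $O$, one has $V^-(t)OV^+(s)=C(t-s)O_{00}$. Together with Eq. (1), this shows that

$$\psi=\sum_{m\ge0}(-iuV^+)^m\,u(\cdot,s)\Psi,\qquad \Psi=\delta_0\otimes\mathrm{vac},\tag{3}$$

solves $i\dot\psi=H\psi$. The terms are orthogonal, and for $s=0$ the kernel $\langle\psi(t',x),\psi(t,x)\rangle$ solves Eq. (2).

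The unique local solutions of the Volterra equations (1) and (2) are therefore bounded and global, and $P$ is a probability distribution. If $\mathcal U$ is the propagator of $H$ and $\xi(t)=\mathcal U(0,t)\Psi$, then

$$a(t,t')=\langle\xi(t),\xi(t')\rangle,\qquad\|\xi\|=1,\qquad\|\dot\xi\|\le b.\tag{4}$$

Let $H_0(t)$ be the Hamiltonian for $\gamma=0$, acting on $\ell^2\otimes\mathcal F_0$, where $\mathcal F_0$ is the impurity Fock space. Define

$$L=\partial_t+iH_0+\sigma,\qquad\sigma=\gamma c\circ g,\qquad\Gamma=L+L^*=\gamma c\circ a.$$

Let $W$ be the causal GF of $L$, and put $w_x(t,s)=(W(t,s)\Psi)(x)$. The series (3), with only the impurity part of $V^+$, gives $W\Psi$. Summing all impurity rungs in Eq. (2) thus yields

$$n_x=B_x+\sum_yw_{x-y}\,\Sigma[n_y]\,w_{x-y}^*,\qquad\Sigma[n]=\gamma\bar c\circ n,\tag{5}$$

with $B_x(t,t')=\langle w_x(t',0),w_x(t,0)\rangle$. A sum over a basis of $\mathcal F_0$ is understood in such products.

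We write $\tau(O)=\langle\Psi,O\Psi\rangle$. The vacuum is a tracial state for the impurity operators [13]. Hence $\tau$ is a trace on the translation-covariant operators built from them and from the hopping.

### B. Decay of the Green functions

For the rest of Sec. II, $\gamma>0$. By Eq. (4),

$$\langle\psi,\Gamma\psi\rangle=\gamma\int\frac{d\nu}{2\pi}S(\nu)\Big\|\int dt\,e^{i\nu t}\psi(t)\otimes\xi(t)\Big\|^2,\tag{6}$$

so $\Gamma$ is positive and injective. Insert $S(\nu)\ge S_0(1-\nu^2/\nu_0^2)$, where $S_0=\min_{|\nu|\le\nu_0}S$. Plancherel's theorem gives

$$\langle\psi,\Gamma\psi\rangle\ge\gamma S_0\big[\|\psi\|^2-\nu_0^{-2}(\|\dot\psi\|+b\|\psi\|)^2\big].$$

Since $\|\dot\psi\|\le\|L\psi\|+\mathrm{const}\,\|\psi\|$, a large $\nu_0$ leads to

$$\|\psi\|^2\le\mathrm{const}\,\big(\gamma^{-1}\langle\psi,\Gamma\psi\rangle+\|L\psi\|^2\big).\tag{7}$$

The same holds with $L^*$. The constant is independent of the fields and uniform for bounded $\gamma$. Because $\langle\psi,\Gamma\psi\rangle=2\operatorname{Re}\langle\psi,L\psi\rangle$, the operator $L$ is bounded below.

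Now take $\psi(t)=W(t,s)\zeta$. Integration of $d\|\psi\|^2/dt$ gives

$$\|\psi(t)\|^2+\langle\psi,\Gamma\psi\rangle_{[s,t]}=\|\zeta\|^2,$$

where $\psi$ is restricted to $[s,t]$ in the second term. Hence $\|W(t,s)\|\le1$.

Following Combes and Thomas [14], conjugate $L$ with $e^{\mu t+q\cdot x}$. This changes $L$ by $O(|\mu|+|q|)$ in norm. For small $\mu<0$ and $q=0$, the conjugated operator has a bounded causal inverse. The lower bound on $L$ and a Neumann series extend this property to all small $\mu$ and $q$.

Subtracting $e^{-(t-s)}\zeta$ for $t>s$ removes the jump of the fundamental solution. The remainder is the inverse applied to a function of norm at most $\mathrm{const}\,\|\zeta\|$. Sobolev's inequality and the equation of motion then give, for some $\delta>0$,

$$\sum_xe^{2\delta|x|}\big(\|w_x(t,s)\|^2+\|\partial_tw_x(t,s)\|^2\big)\le\mathrm{const}\;e^{-2\delta(t-s)},\qquad t>s.\tag{8}$$

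Apply Eq. (7) to the same remainder, without conjugation, and use $\langle\psi,\Gamma\psi\rangle=\|\zeta\|^2$. Together with the analogous argument for $L^*$, this gives

$$\int dt\,\|W(t,s)\zeta\|^2+\int ds\,\|W(t,s)^*\zeta\|^2\le\frac{\mathrm{const}}\gamma\|\zeta\|^2,\tag{9}$$

with a constant that is uniform for bounded $\gamma$. Finally, $W^*\Gamma W=W+W^*$ yields the Ward identity

$$\sum_xw_x^*\Gamma w_x=a.\tag{10}$$

### C. Steady state

Let $N_\kappa=\sum_xe^{\kappa\cdot x}n_x$. For imaginary $\kappa$, this is the dependence on the second wave vector of Ref. [4]. The transform

$$\hat N(z;t,t')=\sum_me^{-z[(t+t')/2+mT]}N_\kappa(t+mT,t'+mT)$$

is periodic. Equation (5) becomes $\hat N=\hat B+\mathcal K(z,\kappa)\hat N$, where

$$(\mathcal Kn)(t,t')=\sum_xe^{\kappa\cdot x}\!\int\! ds\,ds'\,e^{-z(t+t'-s-s')/2}\langle w_x(t',s'),w_x(t,s)\rangle\,\Sigma[n](s,s').\tag{11}$$

We let $\mathcal K$ act on bounded periodic kernels with the supremum norm. By Eq. (8), the image of the unit ball is equicontinuous and decays uniformly in $|t-t'|$. Thus $\mathcal K$ is compact. It is analytic near the set $\operatorname{Re}z\ge0$, $\operatorname{Re}\kappa=0$, and its norm vanishes as $\operatorname{Re}z\to\infty$.

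We now locate the eigenvalue 1 for $\kappa=i\theta$. The method is the Perron–Frobenius theory of positive maps [15], adapted to two-time kernels.

*Contraction.* For $z=iy$, absorb $e^{iy(t+t')/2}$ into $n$, which then acquires the phase $e^{iyT}$ over a period. By Eq. (10), $\Gamma=\gamma c\circ\sum_xw_x^*\Gamma w_x$. Therefore

$$\Gamma^{1/2}\varphi\mapsto\big(\sqrt{\gamma S(\nu)/2\pi}\;\Gamma^{1/2}w_xe^{i\nu t}\varphi\big)_{x,\nu}$$

is an isometry. It provides a Kraus representation of the map

$$\Lambda(\Gamma^{1/2}n\Gamma^{1/2})=\Gamma^{1/2}(\mathcal Kn)\Gamma^{1/2},$$

up to the phases $e^{i\theta\cdot x}$. So $\Lambda$ extends to a trace-norm contraction. For $y=\theta=0$ it is positive and preserves the trace.

The range of $\mathcal K$ consists of trace-class kernels, and $\Gamma$ is injective. Hence $\mathcal K$ has no eigenvalue outside the unit disk and no Jordan block on the unit circle. The logarithm of its spectral radius is subharmonic in $z$ [16], periodic in $\operatorname{Im}z$, and tends to $-\infty$ as $\operatorname{Re}z\to\infty$. By the maximum principle, the spectral radius is below 1 for $\operatorname{Re}z>0$.

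*Positivity.* Let $n\ge0$ be a continuous scalar or matrix kernel. As in Eq. (6), $\Sigma[n]\varphi=0$ holds exactly when $n(t,t)\varphi(t)=0$ almost everywhere. If $n(t,t)$ is always invertible, $\Sigma[n]$ is thus injective. So is $\mathcal K(0,0)n\ge\sum_xu_x\Sigma[n]u_x^*$, because $u^*$ is injective.

Next, note that

$$u_x(t,s)=\delta_{x0}-ih_x(t)(t-s)+O((t-s)^2).$$

There is therefore a fixed $\delta_0>0$ such that $u_x(t,s)\ne0$ for $0<t-s<\delta_0$, whenever $x$ is zero or a hopping vector. Let $n\ge0$ be a scalar fixed point of $\mathcal K(0,0)$. If $n(t,t)=0$, then $n(s,s)=0$ on $[t-\delta_0,t]$, and by iteration $n=0$. Every nonzero positive fixed point is consequently injective.

*Uniqueness.* The Cesàro means of $\mathcal K(0,0)$ converge to a projector onto its finite-dimensional fixed space. This space is nonzero because $\operatorname{Tr}\Gamma n$ is conserved. The operators $\Gamma^{1/2}n\Gamma^{1/2}$, with $n$ a bounded trace-class kernel, are dense in the trace class. So every fixed point of $\Lambda$ has this form with $n=\mathcal Kn$.

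If $\rho=\rho_+-\rho_-$ is a self-adjoint fixed point of $\Lambda$, then $\Lambda\rho_+-\Lambda\rho_-$ is a decomposition of minimal trace. Hence $\rho_\pm$ are fixed separately. They are orthogonal, and each is zero or injective, so one of them vanishes. Since every self-adjoint fixed point has a definite sign, the fixed space is one-dimensional. It is spanned by a kernel $n_{\rm st}>0$.

*Absence of other modes.* Suppose that $n\ne0$ is fixed at $(iy,i\theta)$, and put $\rho=\Gamma^{1/2}n\Gamma^{1/2}$. Then

$$R=\begin{pmatrix}0&\rho\\\rho^*&0\end{pmatrix}$$

is fixed by the positive, trace-preserving matrix version of $\Lambda$, built from $\operatorname{diag}(e^{i\theta\cdot x},1)\,w_x$. As before, $R_\pm$ are fixed, and so is $|R|=\operatorname{diag}(|\rho^*|,|\rho|)$. After rescaling $n$, both diagonal entries equal $\Gamma^{1/2}n_{\rm st}\Gamma^{1/2}$.

Thus $2R_+=\Gamma^{1/2}\mathfrak n\Gamma^{1/2}$, where

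$$\mathfrak n=\begin{pmatrix}n_{\rm st}&n\\n^*&n_{\rm st}\end{pmatrix}\ge0$$

is a fixed point. Since $R_-\ne0$, $\mathfrak n$ is not injective. By the positivity step, some $\mathfrak n(t,t)$ has a null vector $\mathbf e$. Both components of $\mathbf e$ are nonzero, because $n_{\rm st}(t,t)>0$.

For $t-\delta_0<s<t$, the matrix $\mathfrak n(s,s)$ must annihilate $\operatorname{diag}(e^{-i\theta\cdot x},1)\mathbf e$ for $x=0$ and for all hopping vectors $x$. Its null space is at most one-dimensional, so $\theta\in2\pi\mathbb Z^d$. By iteration, $\mathbf e$ is a null vector for all $s\le t$. Comparing $s$ with $s-T$ gives $e^{iyT}=1$.

Up to these periodicities, $1-\mathcal K(z,i\theta)$ is therefore singular in $\operatorname{Re}z\ge0$ only at $z=\theta=0$. There the eigenvalue 1 is algebraically simple.

### D. Current density and diffusion coefficient

Let $\lambda(z,\kappa)$ be the analytic continuation of this eigenvalue. At the origin, its left eigenvector is $n\mapsto\operatorname{Tr}\Gamma n$, and

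$$\operatorname{Tr}\Gamma\hat B=T^{-1}\langle W(\cdot,0)\Psi,\Gamma W(\cdot,0)\Psi\rangle=1/T.$$

For $\kappa=0$ and $z\to0$, it follows that

$$\hat N\simeq\frac{n_{\rm st}}{T\,(1-\lambda)\operatorname{Tr}\Gamma n_{\rm st}}.$$

Particle conservation requires $\hat N(z;t,t)\simeq1/(zT)$. Hence $n_{\rm st}(t,t)$ is constant. We normalize it to 1 and find

$$1-\lambda(z,0)=z/\operatorname{Tr}\Gamma n_{\rm st}+O(z^2).\tag{12}$$

The equation $\lambda(\chi,\kappa)=1$ thus has a unique analytic solution $\chi(\kappa)$ with $\chi(0)=0$.

The inverse transform is an integral over a vertical segment of length $\omega$ in the $z$ plane. We shift it to $\operatorname{Re}z<0$. For small complex $\kappa$, only the pole $\chi(\kappa)$ is crossed, and

$$N_\kappa(t,t')=e^{\chi(\kappa)(t+t')/2}\big[M_\kappa(t,t')+O(e^{-\delta'(t+t')})\big].\tag{13}$$

Here $\delta'>0$, and $M_\kappa$ is periodic and analytic in $\kappa$, with $M_0=n_{\rm st}$. For $\kappa=i\theta$ away from $2\pi i\mathbb Z^d$, no pole is crossed. There $N_{i\theta}(t,t)$ decays exponentially, uniformly in $\theta$.

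Put $v=\nabla\chi(0)$ and $D=\frac12\nabla\nabla\chi(0)$. If $D$ vanished in some direction, Eq. (13) would bound the variance in that direction for all times. Then $|N_{i\theta}(t,t)|>1/2$ would hold for some small $\theta\neq0$ and all $t$, contradicting the decay. So $D$ is positive definite. Fourier inversion of Eq. (13) now gives the general result.

**Result I.** *Let $\gamma>0$, and let the band, the fields, and $U$ be arbitrary. The two-time distribution $\sum_xn_x$ converges exponentially to the unique normalized periodic steady state $n_{\rm st}$. Each cumulant of the position equals $t$ times the corresponding derivative of $\chi$ at zero, up to a bounded term. The tensor $D$ is positive definite, and uniformly in $x$,*

$$P(x,t)=\frac{\exp[-(x-vt)\cdot D^{-1}(x-vt)/4t]+O(t^{-1/2})}{(4\pi t)^{d/2}\sqrt{\det D}}.\tag{14}$$

The current density is the charge density times $v$. Decomposing the expectation of $j$ at the last phonon rung, as in Eq. (5), gives for each component

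$$v=\langle\!\langle j\rangle\!\rangle,\qquad\langle\!\langle O\rangle\!\rangle=\operatorname{Tr}\big[\Sigma[n_{\rm st}]\,\tau(W^*OW)\big].\tag{15}$$

This functional is positive, and $\langle\!\langle1\rangle\!\rangle=\operatorname{Tr}n_{\rm st}=1$.

## III. Phononless transport

From now on $U>0$. The band and the fields remain arbitrary, except where we refer to the superlattice

$$d=1,\qquad\varepsilon(k)=-\tfrac\Delta2\cos k,\qquad F(t)=\Omega_{dc}+\Omega_{ac}\cos\omega t.\tag{16}$$

In that case

$$h_1=-\frac\Delta4\sum_mJ_me^{-i\Omega_mt},\qquad J_m=J_m(\Omega_{ac}/\omega),\qquad\Omega_m=\Omega_{dc}+m\omega.$$

### A. Solution of the kinetic equation

Set $\gamma=0$. A superscript $\eta>0$ denotes multiplication of a kernel by $e^{-\eta|t-t'|}$. Equation (1) implies

$$u^{\eta*}(2\eta+Ua^\eta)u^\eta=u^\eta+u^{\eta*}=u^\eta(2\eta+Ua^\eta)u^{\eta*}.\tag{17}$$

The elastic ladder is $\Phi(Y)=U\sum_xu_xYu_x^*$, with adjoint $\Phi^*(Y)=U\sum_xu_x^*Yu_x$. The Appendix shows that, uniformly for $0\le\eta\le1$,

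$$\|\Phi(Y)\|_2\le\|Y\|_2,\qquad\|u_x\|\le U^{-1/2},\qquad\sum_x\|u_x\|_2^2\le\mathrm{const}.\tag{18}$$

As $\eta\to0$, $u^\eta$ therefore converges to $u$ in the 2-norm, and each block converges strongly. Equation (17) gives $\Phi(a)=a=\Phi^*(a)$.

A steady state with bounded occupation is a periodic solution of $Y=\Phi(Y)$ with $-Ma\le Y\le Ma$ for some $M$. Such a $Y$ has finite 2-norm. Since $\Phi$ is a Hilbert-space contraction, $\Phi$ and $\Phi^*$ have the same fixed points.

For real $\mu$, let $Y_\pm$ be the positive and negative parts of the fixed point $Y-\mu a$. Then

$$\|Y_+\|_2^2+\|Y_-\|_2^2=\|\Phi Y_+\|_2^2+\|\Phi Y_-\|_2^2-2\operatorname{Tr}(\Phi Y_+\,\Phi Y_-).$$

By Eq. (18), this forces $\Phi Y_+$ and $\Phi Y_-$ to be orthogonal. Hence $Y_+$ is fixed by $\Phi$, and also by $\Phi^*$. Its support projector $p_\mu$ obeys

$$(1-p_\mu)u_xp_\mu=(1-p_\mu)u_x^*p_\mu=0.$$

So $p_\mu$ commutes with every $u_x$, and in particular with $g$ and $a$.

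Write $L_0=\partial_t+ih+Ug$. For $\psi$ with finite lattice support and a square-integrable time derivative, $uL_0\psi=\psi$. Likewise $L_0u\varphi=\varphi$ for finitely supported $\varphi$. Both identities involve only finite lattice sums and follow from $\eta\to0$. Consequently

$$L_0p_\mu\psi=L_0up_\mu L_0\psi=p_\mu L_0\psi.$$

Choosing $\psi$ on a single site shows that $p_\mu$ commutes with every $h_y$ and with $\partial_t$. It is thus a function of the energy $E=i\partial_t$.

Each $p_\mu$ commutes with $a$ and with $Y-\mu a$, hence with $Y$ and with the other projectors. The family decreases with $\mu$. On the range of $p_\mu-p_{\mu'}$, with $\mu<\mu'$, we have $\mu a\le Y\le\mu'a$. Refining a partition of the $\mu$ axis gives

$$Y=f(E)\,a,\qquad f\text{ bounded},\qquad[f,h_y]=0\ \text{ for all }y.\tag{19}$$

Conversely, such an $f$ commutes with $\partial_t$ and $H_0$. It therefore commutes with $u^\eta$ and $u$, and $fa$ is a fixed point.

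To evaluate the current, let $u(\mu)=((u^\eta)^{-1}+\mu)^{-1}$, so that $u^\eta=\int_0^\infty u(\mu)^2d\mu$. Because $\langle j\rangle_k=0$, we may subtract from $u(\mu)^2$ its value with $h$ omitted when computing $\operatorname{Tr}\langle fju^\eta\rangle_k$. The integral then converges in trace norm. For each $\mu$,

$$\operatorname{Tr}\langle fj\,u(\mu)^2\rangle_k=\operatorname{Tr}f\langle u(\mu)\,j\,u(\mu)\rangle_k=i\operatorname{Tr}f\langle\partial_ku(\mu)\rangle_k=0.$$

Thus $\operatorname{Tr}\langle fj(u^\eta+u^{\eta*})\rangle_k=0$. We insert Eq. (17) and let $\eta\to0$. The term proportional to $\eta$ vanishes by Eq. (18), leaving

$$U\operatorname{Tr}\langle j\,uYu^*\rangle_k=U\operatorname{Tr}\langle j\,u^*Yu\rangle_k=0.\tag{20}$$

The first expression is the period-averaged velocity in the state $Y$.

For the superlattice, Eq. (19) means $f(E+\Omega_m)=f(E)$ whenever $J_m\ne0$. If $\Omega_{ac}\neq0$, all $J_m$ with large $m$ are nonzero. Then $f$ has the periods $\omega$ and $\Omega_{dc}$, and it is constant when their ratio is irrational. A thermal occupation is not of this form.

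### B. Current at weak phonon coupling

It remains to exclude a current that persists as $\gamma\to0$. With the propagator $\mathcal U_0$ of $H_0$, define the averaged velocity

$$Q(t)=2\eta\int_t^\infty ds\,e^{-2\eta(s-t)}\,\mathcal U_0(s,t)^*j(s)\,\mathcal U_0(s,t).$$

It does not depend on $\gamma$ and satisfies

$$\|Q\|\le\|j\|,\qquad[\partial_t+iH_0,Q]=2\eta(Q-j).\tag{21}$$

Let $q(\eta)$ be the period average of $\tau(Q^2)$. By Eq. (21) and the trace property, it is also the period average of $\tau(jQ)$.

Put $G=(\partial_t+\eta+iH_0)^{-1}$ and $Y_\eta=2\eta\,\tau(G^*jG)$. Then $\pm Y_\eta\le\|j\|a^\eta$. Splitting off the first rung of the series (3) gives, with the elastic GFs,

$$Y_\eta=\langle u^{\eta*}(2\eta j+UY_\eta)u^\eta\rangle_k,\qquad q(\eta)=\operatorname{Tr}\langle j\,u^{\eta*}(2\eta j+UY_\eta)u^\eta\rangle_k.\tag{22}$$

By Eq. (18), the $Y_\eta$ are uniformly bounded. Any sequence $\eta\to0$ thus has a subsequence along which they converge weakly to some $Y$. Since $u^\eta$ converges in the 2-norm, we may pass to the limit in Eq. (22). We obtain $Y=\Phi^*(Y)$ with $\pm Y\le\|j\|a$, and $q$ tends to the second expression in Eq. (20). Hence

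$$\lim_{\eta\to0}q(\eta)=0.\tag{23}$$

Integrating Eq. (21) along the elastic evolution gives $\limsup_{t\to\infty}\langle X^2\rangle_t^{1/2}/t\le\sqrt{q(\eta)}$ for each position component $X$. So there is no ballistic motion.

Now restore $\gamma>0$ and insert Eq. (21) into Eq. (15). For the commutator we use

$$W^*[\partial_t+iH_0,Q]W=W^*(\sigma^*Q+Q\sigma)W-QW-W^*Q.$$

We have $\|\sigma\|\le\gamma\int|c|$, $|\Sigma[n_{\rm st}](t,t')|\le\gamma|c(t-t')|$, and $\|W(t,s)\|\le1$. The expectation of the commutator is therefore $O(\gamma)$, uniformly in $\eta$.

For the remaining term, Plancherel's theorem and $n_{\rm st}(t,t)=1$ give the operator bound $\Sigma[n_{\rm st}]\le\gamma\max S$. The trace property of $\tau$ and Eq. (9) then yield

$$\langle\!\langle Q\rangle\!\rangle^2\le\langle\!\langle Q^2\rangle\!\rangle\le\frac{\gamma\max S}T\int_0^T\!dt\int ds\,\|W(t,s)^*Q(t)\Psi\|^2\le\mathrm{const}\;q(\eta).$$

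Altogether,

$$|v|\le\mathrm{const}\,\big(\sqrt{q(\eta)}+\gamma/\eta\big).\tag{24}$$

Letting first $\gamma$ and then $\eta$ tend to zero shows that $v\to0$.

The carrier nevertheless spreads without phonons. Consider the superlattice with $\Omega_{ac}\ne0$ and $\gamma=0$, and replace $j$ by $e^{i\theta X}$ in $Y_\eta$. Then

$$Y_\eta=\sum_xe^{i\theta x}u_x^{\eta*}(2\eta+UY_\eta)u_x^\eta.\tag{25}$$

For any weak limit $Y$, the matrix $\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}$ lies between $-a$ and $a$. It is a fixed point for two copies of the model, with $h_y$ replaced by $\operatorname{diag}(e^{-i\theta y},1)h_y$.

Section III A and the Appendix apply to this doubled model without change. They give $Y=f(E)a$ with $f(E+\Omega_m)=e^{-i\theta}f(E)$ for all large $m$. So $f$ has period $\omega$, and its Fourier series vanishes unless $\theta$ lies in a countable set.

By Eq. (25), $\operatorname{Tr}Y_\eta\to0$ for almost every $\theta$. This trace is the characteristic function of the displacement, averaged over the starting phase of the field and over the elapsed time with weight $2\eta e^{-2\eta t}$. By dominated convergence, the same average of $P(x,t)$ tends to zero uniformly in $x$.

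**Result II.** *Let $U>0$, and let the band and the fields be arbitrary.*

*(a) For $\gamma=0$, the steady states with bounded occupation are exactly those of Eq. (19). None carries a period-averaged current, and $\langle X^2\rangle_t/t^2\to0$.*

*(b) The drift velocity of Result I tends to zero as $\gamma\to0$.*

*(c) For the superlattice with $\gamma=0$, $\Delta>0$, and $\Omega_{ac}\ne0$, the carrier leaves every finite region, in the sense of the average just defined.*

### C. Example: Weakly coupled superlattice

We finally treat Eq. (16) at fixed $\gamma>0$ and small $\Delta$, with thermal phonons, $S(-\nu)=e^{-\beta\nu}S(\nu)$.

At $\Delta=0$, the fields drop out and all kernels depend on $t-t'$. Equation (12) and the uniqueness of $n_{\rm st}$ still hold, since they did not use the hopping. The Ward identity reads $a(E)=|g(E)|^2(C\circ a)(E)$. Together with detailed balance, it shows that

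$$n_{\rm st}(E)=e^{-\beta E}a(E)/Z,\qquad Z=\int\frac{dE}{2\pi}e^{-\beta E}a(E),\tag{26}$$

is the fixed point, provided that $Z$ is finite.

To check this, iterate Eq. (1) and scale out $t$:

$$a(t)=\sum_m(-t^2)^m\sum_\pi\int_{0<s_1<\dots<s_{2m}<1}ds\prod_{(i<l)\in\pi}C\big(t(s_l-s_i)\big).$$

Here $\pi$ runs over the noncrossing pairings of $2m$ points, of which there are at most $4^m$. Detailed balance gives $|C(t)|\le C(0)$ for $-\beta\le\operatorname{Im}t\le0$. The series therefore converges in this strip, with at most exponential growth. A contour shift with a Gaussian cutoff in $E$, followed by monotone convergence, gives $Z=a(t=-i\beta)<\infty$.

By the unitary representation, the $m$th derivative of $g(t,s)$ with respect to $\Delta$ is bounded by $(t-s)^m$. So $\sigma$ is smooth in $\Delta$ in an exponentially weighted norm. By Sec. II B, $w_x$ and $\mathcal K$ are smooth as well, uniformly in $\Omega_{dc}$ and $\Omega_{ac}$. Moreover, $w_x=O(\Delta^{|x|})$, and $\mathcal K$ is even in $\Delta$ by the gauge transformation $(-1)^x$.

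First-order perturbation theory for the simple eigenvalue, with Eq. (12), gives

$$\chi(\kappa)=R_+(e^\kappa-1)+R_-(e^{-\kappa}-1)+O(\Delta^4).$$

The rate $R_\pm$ is the leading term of $\operatorname{Tr}\Gamma w_{\pm1}\Sigma[n_{\rm st}]w_{\pm1}^*$. In this term, exactly one factor of the series (3) contains a hop. The rungs before it sum to $n_{\rm st}$, and those after it sum to $a$ by Eq. (10). Hence

$$R_\pm=\operatorname{Tr}a\,h_{\pm1}n_{\rm st}h_{\pm1}^*=\frac{\Delta^2}{16}\sum_mJ_m^2\,\mathcal I(\pm\Omega_m),$$

$$\mathcal I(\Omega)=\int\frac{dE}{2\pi}\,n_{\rm st}(E)\,a(E+\Omega).$$

By Eq. (26), $\mathcal I(-\Omega)=e^{-\beta\Omega}\mathcal I(\Omega)$.

Now let $\gamma\to0$ in $\mathcal I$. Equation (1) gives $g(E)=g_0(\sigma(E)-iE)$, where $g_0(z)=(\sqrt{z^2+4U}-z)/2U$ is uniformly continuous for $\operatorname{Re}z\ge0$. Since $\sigma=O(\gamma)$, $a(E)$ converges uniformly. The series above shows that $n_{\rm st}(t)=a(t-i\beta)/Z$ converges pointwise, so the measure $n_{\rm st}(E)\,dE$ converges weakly. Thus $\mathcal I$ converges uniformly, and its limit is obtained from

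$$a(E)=\frac{\sqrt{(4U-E^2)_+}}{U},\qquad Z=\frac{I_1(2\beta\sqrt U)}{\beta\sqrt U}.\tag{27}$$

**Result III.** *At fixed $\gamma>0$ and $\omega$, uniformly in both field amplitudes,*

$$v=\frac{\Delta^2}{16}\sum_mJ_m^2\,(1-e^{-\beta\Omega_m})\,\mathcal I(\Omega_m)+O(\Delta^4),\tag{28}$$

$$D=\frac{\Delta^2}{32}\sum_mJ_m^2\,(1+e^{-\beta\Omega_m})\,\mathcal I(\Omega_m)+O(\Delta^4).\tag{29}$$

*As $\gamma\to0$, the coefficients of $\Delta^2$ converge to the values given by Eq. (27).*

The leading terms have the known Tien–Gordon form [5,6]. What is new is their derivation from the full two-time dynamics, with a controlled remainder and without assuming local equilibrium.

For the values (27), $0\le\mathcal I\le2/\sqrt U$. The resonance singularities of Ref. [4] are therefore absent, without any additional damping. Each photon channel obeys the Einstein relation with the factor $\frac12\coth(\beta\Omega_m/2)$, which involves the temperature and not the miniband width.

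As an illustration, take $\omega>8\sqrt U$, $0<|\Omega_{dc}-\omega|<4\sqrt U$, and $J_1\ne0$. Only $m=-1$ then contributes in the limit (27), and its contribution to $v$ is nonzero. Comparison with Result II(b) gives

$$\lim_{\gamma\to0}\,\lim_{\Delta\to0}\frac v{\Delta^2}\ne0,\qquad\lim_{\Delta\to0}\,\lim_{\gamma\to0}\frac v{\Delta^2}=0.\tag{30}$$

The effect predicted in Ref. [4] belongs to the first order of limits. The phonon coupling has disappeared from its formula, but phonons are still needed to maintain the distribution (26).

## IV. Summary

The two-time Born equations obey an exact drift-diffusion law at every miniband width, for every periodic field, and at every nonzero phonon coupling. Both transport coefficients, and all higher cumulants, follow from one simple eigenvalue of the ladder operator (11).

Elastic scattering in dc and ac fields delocalizes the carriers but produces no steady current. A current that does not depend on the phonon coupling arises when the narrow-miniband limit is taken first. The two limits do not commute.

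These statements concern the self-consistent Born approximation with local couplings, which omits Anderson localization. Phonon lines of strictly zero width are not covered. We have not obtained the rate at which $v$ vanishes with $\gamma$, nor shown that the phononless spreading at finite $\Delta$ is diffusive.

## Appendix: Bounds on the elastic ladder

We prove Eq. (18) for $0<\eta\le1$ and omit the superscript $\eta$. The map $\Phi$ is bounded in the 2-norm because $\|u\|\le1/\eta$. By Eq. (17), $\Phi(a)\le a$, $\Phi^*(a)\le a$, and $a\ge2\eta\langle uu^*\rangle_k$. So $a$ is injective. It is also bounded and has unit trace.

We use a noncommutative Schur test. If $-a\le Y\le a$, the same inequalities hold for $Y_m=(\Phi^*\Phi)^mY$. Hence

$$\|a\|_2^2-\|Y_m\|_2^2=\operatorname{Tr}(a-Y_m)(a+Y_m)\ge0.$$

Such $Y$ span a dense subspace, since $a$ is injective. The spectral theorem for the positive operator $\Phi^*\Phi$ then gives $\|\Phi\|\le1$.

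For a periodic projector $p$ of finite trace, $Uu_xpu_x^*\le\Phi(p)$ implies $U\|pu_x^*u_xp\|_2\le\|p\|_2$. Choosing $p$ inside the top spectral subspace of $u_x^*u_x$ gives $U\|u_x\|^2\le1$.

Finally, let $r=(\partial_t+1)^{-1}$, for which $\|r\|_2^2=1/2$, and put $\Xi=1-\eta-ih-Ug$. This operator has finitely many lattice components $\Xi_y$, all uniformly bounded. The resolvent identity gives

$$u=r+r\Xi r+r\Xi u\Xi r.$$

The first two terms have bounded 2-norm. For the third, put $K=r\Xi_y$ and $K'=\Xi_{y'}r$. Then

$$\sum_x\|Ku_xK'\|_2^2=U^{-1}\operatorname{Tr}\big[K^*K\,\Phi(K'K'^*)\big]\le U^{-1}\|K^*K\|_2\,\|K'K'^*\|_2\le\mathrm{const}.$$

This proves the last bound in Eq. (18). It extends to $\eta=0$ by monotone convergence. Then $u^\eta\to u$ in the 2-norm, and the other two bounds pass to the limit.
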